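\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Yb}{\mathcal{Y}^{\ge 0}}
\newcommand{\Yi}{{}^{\imath}\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
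\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\quar}{\tfrac{1}{4}}
\newcommand{\rc}{\check{\rho}}
\newcommand{\al}{\alpha}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Twisted Yangians and Borel subalgebras]{Twisted Yangians and Borel subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of Wang and Zhang on twisted Yangians of split type. For every
finite-dimensional simple Lie algebra, the Cartan currents of the twisted Yangian lie in the
Borel subalgebra of the Yangian. The error terms in Lu's estimates for the Drinfeld currents lie
there too, as do the second tensor factors of the error terms for their coproducts. This was
known for $\ssl_2$. We also prove that the Cartan currents generate a maximal commutative
subalgebra of the whole Yangian, and that they are ratios of series with only finitely many
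weight components.
\end{abstract}
\maketitle

\section{Introduction}

The Yangian $\Y$ of a simple Lie algebra $\g$ has two standard descriptions. Drinfeld's first
presentation \cite{D1} displays the coproduct. His current presentation \cite{D2} displays a
large commutative subalgebra, generated by the Cartan currents $\xi_i(u)$. Much of the
representation theory rests on the way the two fit together. The coproduct of $\xi_i(u)$ equals
$\xi_i(u)\ot\xi_i(u)$ up to terms whose second factors have positive weight and lie in the Borel
subalgebra $\Yb$ (see \cite{Kn,GW}). A basic problem is to find the corresponding structure for
the coideal subalgebras attached to symmetric pairs.

These coideal subalgebras are the twisted Yangians. They were introduced by Olshanski \cite{O} in
types AI and AII. For an arbitrary symmetric pair they were defined in terms of the first
presentation by MacKay \cite{M} and studied by Belliard and Regelskis \cite{BR}. For split pairs,
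Lu, Wang and Zhang \cite{LWZ1,LWZ2} found a current presentation, with commuting Cartan currents
$h_i(u)$ and root currents $b_i(u)$.

In \cite{Lu1}, for $\g$ not of type $G_2$, Lu embedded the algebra given by this presentation in
$\Y$ and proved that
\[
h_i(u)\equiv\xi_i(u)\xi_i(-u),\qquad \Delta(h_i(u))\equiv h_i(u)\ot\xi_i(u)\xi_i(-u)
\]
modulo terms of positive weight, along with similar estimates for $b_i(u)$. Estimates of this kind
for affine $\imath$quantum groups had been conjectured by Wang and Zhang, and proved in classical
split types in \cite{P,LP}. More recent work on the coideal structure of twisted Yangians
includes \cite{HL,Lu2,K}.

A term of positive weight may still involve the lowering currents. The sharper form of the
estimates, conjectured by Wang and Zhang (see \cite[Conjecture 5.2]{Lu1}), places the error terms
in $\Yb$. In \cite{Lu1} it is proved for $\ssl_2$ by means of the $R$-matrix presentation.
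Regelskis \cite{R} observed that in types $B$, $C$ and $D$ it reduces to an identity among
Gaussian generators. To our knowledge, the general case has remained open.

In this paper, we prove the conjecture for every simple Lie algebra and for all four of Lu's
estimates (Theorem \ref{main}). We then go further in two directions. First, we show that the
coefficients of the $h_i(u)$ generate the full centralizer in $\Y$ of one explicit element. Hence
they generate a maximal commutative subalgebra of $\Y$, and not only of the twisted Yangian
(Theorem \ref{maxcomm}). Second, we express the $h_i(u)$ as ratios of products of series $s_j(u)$
whose weights are bounded independently of the power of $u$ (Theorem \ref{minors}).

We now say a few words about the method. The currents $h_i(u)$ commute with an element of $\Yb$
whose leading term in $U(\g[t])$ is $a\ot t$, with $a$ a regular element of the Cartan subalgebra.
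We show that this alone forces them into $\Yb$, and that an element with this property is
determined by its component of weight zero. The same holds for parabolic subalgebras, and
elements of the required form exist for every symmetric pair. With the parabolic version we can
lift relations from rank one. In this way we construct the currents uniformly, type $G_2$
included, and the only result on twisted Yangians that we quote is Lu's theorem for $\ssl_2$.

For quasi-split pairs we obtain the analogous statement on centralizers
(Corollary \ref{levi}), but we do not compare it with the generators of \cite{HL}. Affine
$\imath$quantum groups are not treated here.

Section 2 collects the facts on Yangians and twisted Yangians that we use. Section 3 proves the
theorem on centralizers, and Section 4 applies it to an arbitrary symmetric pair. The main results
are stated and proved in Section 5.

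All algebras are over $\C$, and $\N$ is the set of nonnegative integers. We write
$\{x,y\}=xy+yx$. Rational functions of $u$ are expanded in powers of $u^{-1}$, and statements about
series in $u^{-1}$ are meant coefficientwise.

\section{Yangians and twisted Yangians}

In this section, we fix notation, following \cite{Lu1}, and state the known results that we need.

\subsection{Yangians}
Let $\g=\n^-\oplus\h\oplus\n^+$ be a finite-dimensional simple Lie algebra with an invariant form
$(\cdot,\cdot)$, positive roots $\Phi^+$, simple roots $\al_i$ and fundamental weights $\omega_i$
$(i\in I)$. Set $d_i=\half(\al_i,\al_i)$ and $c_{ij}=(\al_i,\al_j)/d_i$. Let $Q$ be the root
lattice, $Q_{\ge0}=\sum_i\N\al_i$ and $Q_+=Q_{\ge0}\setminus\{0\}$. We write $\mu\le\nu$ if
$\nu-\mu\in Q_{\ge0}$.

Define $\varpi_i\in\h$ by $\al_j(\varpi_i)=\delta_{ij}$ and set $\rc=\sum_i\varpi_i$. We call
$a\in\h$ \emph{dominant} if $\al_i(a)\in\N$ for all $i$. Choose root vectors $x_\al^\pm$ with
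$(x_\al^+,x_\al^-)=1$ such that the Chevalley involution sends $x_\al^\pm$ to $-x_\al^\mp$. Set
$x_i^\pm=x_{\al_i}^\pm$ and $\xi_i=[x_i^+,x_i^-]$. A sum over $\al$ always runs over $\Phi^+$.

\begin{de}
The \emph{Yangian} $\Y$ is generated by $\xi_{i,r}$ and $x_{i,r}^\pm$ $(i\in I,\ r\in\N)$, with
relations
\begin{gather}
[\xi_{i,r},\xi_{j,s}]=0,\qquad [x_{i,r}^+,x_{j,s}^-]=\delta_{ij}\xi_{i,r+s},\label{Y1}\\
[\xi_{i,0},x_{j,s}^\pm]=\pm(\al_i,\al_j)x_{j,s}^\pm,\label{Y2}\\
[\xi_{i,r+1},x_{j,s}^\pm]-[\xi_{i,r},x_{j,s+1}^\pm]
=\pm\half(\al_i,\al_j)\{\xi_{i,r},x_{j,s}^\pm\},\label{Y3}\\
[x_{i,r+1}^\pm,x_{j,s}^\pm]-[x_{i,r}^\pm,x_{j,s+1}^\pm]
=\pm\half(\al_i,\al_j)\{x_{i,r}^\pm,x_{j,s}^\pm\},\label{Y4}\\
\sum_{\sigma\in S_m}\ad x^\pm_{i,r_{\sigma(1)}}\cdots\ad x^\pm_{i,r_{\sigma(m)}}(x_{j,s}^\pm)=0
\quad(i\ne j,\ m=1-c_{ij}).\nonumber
\end{gather}
\end{de}

We view $U(\g)$ as a subalgebra of $\Y$, with $\xi_i=\xi_{i,0}$ and $x_i^\pm=x_{i,0}^\pm$. Set
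\[
\xi_i(u)=1+\sum_{r\ge0}\xi_{i,r}u^{-r-1},\qquad x_i^\pm(u)=\sum_{r\ge0}x_{i,r}^\pm u^{-r-1}.
\]
Let $\Y^0$ and $\Y^\pm$ be the subalgebras generated by the $\xi_{i,r}$ and by the $x_{i,r}^\pm$.
The \emph{Borel subalgebra} is $\Yb=\Y^0\Y^+$. For $X\subset Q$, let $\Y_X$ and $\Yb_X$ be the sums
of the weight spaces with weights in $X$. By \eqref{Y1},
\begin{equation}\label{plusminus}
[\Y^+,x_{i,r}^-]\subset\Yb.
\end{equation}
Define a linear map $T:\h\to\Y^0$ by $T(\xi_i)=\xi_{i,1}-\half\xi_i^2$. Then
\begin{equation}\label{Tshift}
[T(a),x_{j,r}^\pm]=\pm\al_j(a)x_{j,r+1}^\pm.
\end{equation}

The following facts are standard (see \cite{D1,D2,Le1,GRW,GW} and \cite[Section 2.2]{Lu1}):

\begin{prop}\label{known}
(1) Filter $\Y$ by giving $\xi_{i,r}$ and $x_{i,r}^\pm$ degree $r$. Then
$\mathrm{gr}\,\Y=U(\g[t])$, and these generators have symbols $\xi_it^r$ and $x_i^\pm t^r$.
Moreover $\mathrm{gr}\,\Y^\pm=U(\n^\pm[t])$ and $\mathrm{gr}\,\Y^0=U(\h[t])$, and multiplication
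$\Y^-\ot\Y^0\ot\Y^+\to\Y$ is an isomorphism of filtered spaces.

(2) The algebra $\Y$ is generated by $\g$ and the image of a linear map $J:\g\to\Y$ such that
$[x,J(y)]=J([x,y])$ and
\[
J(a)=T(a)+\quar\sum_\al\al(a)\{x_\al^+,x_\al^-\}\quad\text{for }a\in\h.
\]
Every automorphism $\theta$ of $\g$ extends to $\Y$ by $\theta(J(x))=J(\theta x)$.

(3) The coproduct $\Delta$ of $\Y$ extends that of $U(\g)$ and satisfies
\[
\Delta(T(a))=T(a)\ot1+1\ot T(a)-\sum_\al\al(a)\,x_\al^-\ot x_\al^+.
\]
Modulo $\Y\ot\Yb_{Q_+}$ we have $\Delta(\xi_i(u))\equiv\xi_i(u)\ot\xi_i(u)$ and
$\Delta(x_i^+(u))\equiv x_i^+(u)\ot1$. In particular, $\Delta(\Yb)\subset\Y\ot\Yb$.
\end{prop}

We shall use Levendorskii's generators $t_{i,r}$ (see \cite{Le2}), defined by
\[
\log\xi_i(u)=\sum_{r\ge0}t_{i,r}u^{-r-1}.
\]
They freely generate the commutative algebra $\Y^0$. Let
$\cT=\cT_{\rm even}\oplus\cT_{\rm odd}$ be their linear span, split by the parity of $r$. For
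$f\in\cT$ and $j\in I$, define $p_j^f\in\C[z]$, linearly in $f$, by
\begin{equation}\label{pdef}
p_j^{\log\xi_i(u)}=\log\frac{u-z+\half(\al_i,\al_j)}{u-z-\half(\al_i,\al_j)}.
\end{equation}
For a sequence $(y_s)_{s\in\N}$ and $g=\sum_sg_sz^s\in\C[z]$, we write $y[g]=\sum_sg_sy_s$.

\begin{lem}\label{logs}
For $f\in\cT$ and $g\in\C[z]$ we have $[f,x_j^\pm[g]]=\pm x_j^\pm[p_j^fg]$. The map
$f\mapsto(p_j^f)_{j\in I}$ is a bijection from $\cT$ to $\C[z]^I$. It carries $\cT_{\rm even}$ and
$\cT_{\rm odd}$ onto the tuples of even and of odd polynomials, respectively.
\end{lem}

\begin{proof}
With $c=(\al_i,\al_j)$, relations \eqref{Y2} and \eqref{Y3} say that
\[
\xi_i(u)\,x_j^\pm[(u-z\mp\tfrac c2)g]=x_j^\pm[(u-z\pm\tfrac c2)g]\,\xi_i(u).
\]
Taking the logarithm of conjugation by $\xi_i(u)$ gives the first assertion. By \eqref{pdef},
\[
p_j^{t_{i,r}}=\frac{(z+\frac c2)^{r+1}-(z-\frac c2)^{r+1}}{r+1}.
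\]
This is $cz^r$ plus lower terms of the same parity. The rest follows because the matrix
$((\al_i,\al_j))$ is invertible.
\end{proof}

\subsection{Twisted Yangians}
Let $\theta\ne\id$ be an involution of $\g$, with $+1$-eigenspace $\fk$ and $-1$-eigenspace $\fs$.
Let $C_\fk\in U(\fk)$ be the Casimir element for the restriction of the form.

\begin{de}[\cite{M,BR}]
The \emph{twisted Yangian} $\B$ is the subalgebra of $\Y$ generated by $\fk$ and the elements
$B(y)=J(y)-\quar[y,C_\fk]$ for $y\in\fs$.
\end{de}

By Proposition \ref{known}(2), for $k\in\fk$ and $y\in\fs$ we have
\begin{equation}\label{Bcov}
[k,B(y)]=B([k,y]),\qquad\theta(B(y))=-B(y).
\end{equation}
The pair $(\g,\fk)$ is \emph{split} if $\theta$ is the Chevalley involution. The current
presentation in this case is as follows.

\begin{de}[\cite{LWZ2}]\label{defYi}
The algebra $\Yi=\Yi(\g)$ is generated by $h_{i,2r+1}$ and $b_{i,r}$ $(i\in I,\ r\in\N)$. With
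the conventions $h_{i,-1}=1$ and $h_{i,2r}=0$, and with $c=(\al_i,\al_j)$, the relations are
\begin{gather}
[h_{i,r},h_{j,s}]=0,\label{i1}\\
[h_{i,r+1},b_{j,s}]-[h_{i,r-1},b_{j,s+2}]
=c\{h_{i,r-1},b_{j,s+1}\}+\tfrac{c^2}{4}[h_{i,r-1},b_{j,s}],\label{i2}\\
[b_{i,r+1},b_{j,s}]-[b_{i,r},b_{j,s+1}]
=\tfrac c2\{b_{i,r},b_{j,s}\}-2\delta_{ij}(-1)^sh_{i,r+s+1},\label{i3}\\
\prod_{k=0}^{-c_{ij}}\left(\ad b_{i,0}-(c_{ij}+2k)\sqrt{-d_i}\right)(b_{j,0})=0
\quad(i\ne j).\label{i4}
\end{gather}
Set $h_i(u)=1+\sum_{r\ge0}h_{i,r}u^{-r-1}$ and $b_i(u)=\sum_{r\ge0}b_{i,r}u^{-r-1}$.
\end{de}

The case $r=0$ of \eqref{i2} reads $[h_{i,1},b_{j,s}]=2c\,b_{j,s+1}$. Together with \eqref{i3},
this shows that the $h_{i,1}$ and $b_{i,0}$ generate $\Yi$. For fixed $i$ and $j$, the relations
\eqref{i2} say that
\[
h_i(u)\,b_j[(u^2-(z+\tfrac c2)^2)g]=b_j[(u^2-(z-\tfrac c2)^2)g]\,h_i(u).
\]
As in Lemma \ref{logs}, they are therefore equivalent to
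\begin{equation}\label{i2log}
[\log h_i(u),b_j[g]]=b_j\big[p_j^{\log\xi_i(u)+\log\xi_i(-u)}g\big]\quad\text{for }g\in\C[z].
\end{equation}

From \cite[Theorems B and C]{Lu1} we take only the case of rank one, where we omit the index $i$:

\begin{thm}\label{rankone}
Let $\g=\ssl_2$, with positive root $\al$. There is a homomorphism $\Yi\to\Y$ such that
\[
b_0\mapsto x^+-x^-,\qquad h_1\mapsto2T(\xi)+(\al,\al)(x^+)^2.
\]
The image of $h(u)$ is congruent to $\xi(u)\xi(-u)$ modulo $\Y_{Q_+}$.
\end{thm}

\section{Parabolic subalgebras and centralizers}

In this section, we show that the centralizers of certain elements of $\Y$ lie in parabolic
subalgebras. The argument is a variant of the usual proof that $\Y^0$ is maximal commutative.
The operators $\ad T(a)$ are used in a related way in \cite{GTW}.

Fix a dominant $a\in\h$ and set $S=\{i\in I\mid\al_i(a)=0\}$. Let $\fl_S$ be the centralizer of
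$a$ in $\g$ and let $\fp_S=\fl_S+\n^+$. Let $\cL_S$ be the subalgebra of $\Y$ generated by $\Y^0$
and the $x_{j,r}^\pm$ with $j\in S$. Let $\cP_S$ be the subalgebra generated by $\cL_S$ and $\Y^+$.
Thus $\cL_\emptyset=\Y^0$ and $\cP_\emptyset=\Yb$.

The $x_{j,r}^-$ with $j\in S$ generate the centralizer $(\Y^-)^a$ of $a$ in $\Y^-$. By
\eqref{Y1}--\eqref{Y3} we have $\cP_S=(\Y^-)^a\,\Y^0\,\Y^+$, so Proposition \ref{known}(1) gives
\[
\mathrm{gr}\,\cP_S=U(\fp_S[t]).
\]
The eigenvalues of $\ad a$ on $\cP_S$ lie in $\N$, and the zero eigenspace is $\cL_S$. The
projection onto it is therefore an algebra homomorphism
\[
\pi_S:\cP_S\to\cL_S.
\]

\begin{lem}\label{classical}
Let $D=\ad(at)$ and $y\in U(\g[t])$. If $Dy\in U(\fp_S[t])$, then $y\in U(\fp_S[t])$. If $Dy=0$,
then $y\in U(\fl_S[t])$.
\end{lem}

\begin{proof}
The symmetrization map from the symmetric algebra of $\g[t]$ to $U(\g[t])$ commutes with $D$ and
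respects Lie subalgebras. So we may regard $y$ as a polynomial in the variables $\xi_it^r$ and
$x_\al^\pm t^r$.

Let $x$ be one of the root vectors, with $[a,x]=cx$ and $c\ne0$. Suppose that $y$ involves some
variable $xt^r$, and take $r$ maximal. Then
\[
\frac{\partial(Dy)}{\partial(xt^{r+1})}=c\,\frac{\partial y}{\partial(xt^r)}\ne0,
\]
so $Dy$ involves $xt^{r+1}$. Applying this to the root vectors with $c<0$ proves the first
assertion. Applying it to all those with $c\ne0$ proves the second.
\end{proof}

Write $\cZ(H)$ for the centralizer in $\Y$ of an element $H$. The main result of this section is:

\begin{thm}\label{central}
Let $H\in T(a)+U(\fp_S)$. Then $\cZ(H)\subset\cP_S$, and $\pi_S$ is injective on $\cZ(H)$.
\end{thm}

\begin{proof}
As $U(\fp_S)$ has filtration degree $0$, the operator $\ad H$ raises the filtration degree by at
most one and induces $D$ on $\mathrm{gr}\,\Y$. It preserves $\cP_S$ because $H\in\cP_S$.

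Suppose that $y\in\cZ(H)$ and $y\notin\cP_S$. Choose $y'\in y+\cP_S$ of least filtration degree.
Its symbol $\bar y'$ is not in $U(\fp_S[t])$, and by Lemma \ref{classical} neither is $D\bar y'$.
Hence $[H,y']\notin\cP_S$. But $[H,y']=[H,y'-y]\in\cP_S$, a contradiction.

Now let $0\ne y\in\cZ(H)$. Its symbol is killed by $D$, so it lies in $U(\fl_S[t])$ and commutes
with $a$. The filtration is stable under $\ad a$. Hence $\pi_S(y)$ has the same symbol as $y$,
and it is nonzero.
\end{proof}

\section{Commuting elements for a symmetric pair}

In this section, we find elements of the form required by Theorem \ref{central} in the twisted
Yangian of any symmetric pair.

After conjugating $\theta$, we may assume that $\theta\h=\h$, that $\fa=\h\cap\fs$ is a Cartan
subspace of $\fs$, and that there is a dominant $a_0\in\fa$ with $\al(a_0)\ne0$ whenever
$\al|_\fa\ne0$. Then $-\theta$ permutes the positive roots that are nonzero on $\fa$, and it
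preserves their restrictions to $\fa$. Since $\theta$ preserves the form, for $a\in\fa$ we get
\begin{equation}\label{tensor}
\sum_\al\al(a)\,x_\al^+\ot x_\al^-=\sum_\al\al(a)\,\theta(x_\al^-)\ot\theta(x_\al^+).
\end{equation}
The pair is \emph{quasi-split} if $\al_i(a_0)>0$ for all $i$.

\begin{de}
Set $k_\al^\pm=x_\al^\pm+\theta(x_\al^\pm)\in\fk$. For $a\in\fa$, set
\[
\kappa(a)=\quar\sum_\al\al(a)\,k_\al^-k_\al^+\in U(\fk),\qquad H(a)=B(a)-\kappa(a)\in\B.
\]
\end{de}

In the split case, the first formula below is Lu's formula for the image of $h_{i,1}$ in
\cite{Lu1}, up to a factor $2$.

\begin{lem}\label{Hform}
For $a\in\fa$ we have
\begin{gather}
H(a)=T(a)-\half\sum_\al\al(a)\,x_\al^+\theta(x_\al^-)\ \in\ T(a)+U(\n^+),\label{H}\\
\Delta(H(a))=H(a)\ot1+1\ot H(a)-\sum_\al\al(a)\,k_\al^-\ot x_\al^+.\label{DH}
\end{gather}
Furthermore, $\Delta(\B)\subset\B\ot\Y$.
\end{lem}

\begin{proof}
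For dual bases $(e_p)$, $(e^p)$ of $\g$ we have $2C_\fk=\sum_pe_pe^p+\sum_pe_p\theta(e^p)$. The
first sum is central in $U(\g)$, so
\[
[a,C_\fk]=\sum_\al\al(a)\big(x_\al^+\theta(x_\al^-)-x_\al^-\theta(x_\al^+)\big).
\]
From this, Proposition \ref{known}(2) and \eqref{tensor} we obtain
\begin{align*}
B(a)&=T(a)+\quar\sum_\al\al(a)
\big(\{x_\al^+,x_\al^-\}+x_\al^-\theta(x_\al^+)-x_\al^+\theta(x_\al^-)\big),\\
\kappa(a)&=\quar\sum_\al\al(a)
\big(\{x_\al^+,x_\al^-\}+x_\al^-\theta(x_\al^+)+x_\al^+\theta(x_\al^-)\big).
\end{align*}
This proves \eqref{H}. Formula \eqref{DH} follows from \eqref{H}, \eqref{tensor} and
Proposition \ref{known}(3). Since $\fs=\fa+[\fk,\fa]$, \eqref{Bcov} shows that $\fk$ and $H(\fa)$
generate $\B$. The last assertion now follows from \eqref{DH}.
\end{proof}

\begin{prop}\label{commute}
(1) The elements $H(a)$ for $a\in\fa$ commute with each other.

(2) If $a\in\fa$ is dominant and $k\in\fk$ commutes with $a$, then $[H(a),k]=0$.
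\end{prop}

\begin{proof}
For $a\in\fa$ we have $\theta a=-a$, so $\theta$ exchanges the eigenspaces of $\ad a$ on $\Y$ with
opposite eigenvalues. Hence a $\theta$-fixed element is zero if it is a sum of eigenvectors with
positive eigenvalues.

(1) By \eqref{Bcov}, $[B(a),k_\al^\pm]=\pm\al(a)B(x_\al^\pm-\theta x_\al^\pm)$. Thus
$[B(a),\kappa(a')]$ is symmetric in $a$ and $a'$, and
\[
[H(a),H(a')]=[B(a),B(a')]+[\kappa(a),\kappa(a')].
\]
This element is fixed by $\theta$. By \eqref{H} and $[T(a),T(a')]=0$, it is also a sum of
eigenvectors of $\ad a_0$ with positive eigenvalues. So it is zero.

(2) By \eqref{Bcov}, $[H(a),k]=-[\kappa(a),k]$, which is fixed by $\theta$. By \eqref{Tshift},
$T(a)$ commutes with the centralizer of $a$ in $\g$, and so with $k$. Then \eqref{H} shows that
$[H(a),k]$ is a sum of eigenvectors of $\ad a$ with eigenvalues $2\al(a)>0$. So it is zero.
\end{proof}

Combining these results with Theorem \ref{central}, we obtain:

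\begin{coro}\label{levi}
(1) Let $a\in\fa$ be dominant and let $S=\{i\mid\al_i(a)=0\}$. The subalgebra of $\B$ generated by
$\fk\cap\fl_S$ and $H(\fa)$ lies in $\cP_S$, and $\pi_S$ embeds it in $\cL_S$.

(2) Suppose that the pair is quasi-split. Then $\cZ(H(a_0))$ is a commutative subalgebra of $\Yb$,
and $\Delta(y)\in\B\ot\Yb$ for all $y\in\B\cap\cZ(H(a_0))$.
\end{coro}

\begin{proof}
The subalgebra in (1) lies in $\cZ(H(a))$ by Proposition \ref{commute}. In (2) we have
$S=\emptyset$, so $\cZ(H(a_0))$ lies in $\Yb$ and embeds in $\Y^0$. Finally, $\Delta(y)$ lies in
both $\B\ot\Y$ and $\Y\ot\Yb$.
\end{proof}

\section{Drinfeld currents and the Borel subalgebra}

In this section, $\theta$ is the Chevalley involution. We construct the Drinfeld currents inside
$\Y$, prove the conjecture of Wang and Zhang, and then describe the subalgebra generated by the
Cartan currents.

\subsection{The Drinfeld currents}
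Now $\fa=\h$. With $b_\al=x_\al^+-x_\al^-$, Lemma \ref{Hform} reads
\begin{gather}
H(a)=T(a)+\half\sum_\al\al(a)(x_\al^+)^2,\label{Hs}\\
\Delta(H(a))=H(a)\ot1+1\ot H(a)+\sum_\al\al(a)\,b_\al\ot x_\al^+.\label{DHs}
\end{gather}
Set
\[
\cZ=\cZ(H(\rc)),\quad\pi=\pi_\emptyset,\qquad
\cZ_i=\cZ(H(\rc-\varpi_i)),\quad\pi_i=\pi_{\{i\}}.
\]
By Theorem \ref{central}, $\pi$ is injective on $\cZ$ and $\pi_i$ is injective on $\cZ_i$. The
algebra $\cZ$ is commutative and contains $H(\h)$, so $\cZ\subset\cZ_i$. Each character
$Q\to\{\pm1\}$ defines an automorphism of $\Y$ that fixes $H(\rc)$ and leaves $\pi$ unchanged.
Such an automorphism is therefore trivial on $\cZ$. Hence
\begin{equation}\label{Zeven}
\cZ\subset\Yb_{2Q_{\ge0}}.
\end{equation}
Applying Theorem \ref{central} to
\[
H_i:=\pi_i(H(\rc))=T(\rc)+\half(x_i^+)^2,
\]
we also get the following characterization, for $y\in\cZ$:
\begin{equation}\label{unique}
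\text{$\pi_i(y)$ is the only element of $\cZ(H_i)$ whose image under $\pi$ is $\pi(y)$.}
\end{equation}

Define elements of $\B$ by
\[
b_{i,r}=(\ad H(\varpi_i))^r(x_i^+-x_i^-).
\]
By Proposition \ref{commute} they satisfy
\begin{equation}\label{Hb}
[H(a),b_{i,r}]=\al_i(a)\,b_{i,r+1}\quad\text{for }a\in\h.
\end{equation}
In particular $b_{i,r}\in\cZ_i$. Set $b_i(u)=\sum_rb_{i,r}u^{-r-1}$.

\begin{lem}\label{best}
We have
\[
b_i(u)\equiv x_i^-(-u)+\half\{x_i^+(u),\xi_i(-u)\}\pmod{\Yb_{\al_i+2Q_+}}.
\]
\end{lem}

\begin{proof}
We must show that $b_{i,r}\equiv(-1)^{r+1}x_{i,r}^-+q_r$, where
\[
q_r=x_{i,r}^++\half\sum_{s=0}^{r-1}(-1)^{s+1}\{x_{i,r-1-s}^+,\xi_{i,s}\}.
\]
This is clear for $r=0$. We apply $\ad H(\varpi_i)$, which preserves $\Yb_{\al_i+2Q_+}$. Only roots
$\al\ge\al_i$ occur in $H(\varpi_i)$. For such a root, $[(x_\al^+)^2,x_{i,r}^-]$ lies in $\Yb$ by
\eqref{plusminus}, and it has weight $\al_i+2(\al-\al_i)$. Therefore
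\begin{align*}
b_{i,r+1}&\equiv(-1)^{r}x_{i,r+1}^-+[T(\varpi_i),q_r]+\half(-1)^{r+1}\{x_i^+,\xi_{i,r}\}\\
&=(-1)^{r}x_{i,r+1}^-+q_{r+1},
\end{align*}
as required.
\end{proof}

For $\g$ not of type $G_2$, the existence of the homomorphism below and the formula for the weight
zero component are due to Lu \cite{Lu1}. We deduce them for all $\g$ from the case of $\ssl_2$.

\begin{prop}\label{phi}
There is a unique homomorphism $\varphi:\Yi\to\B$ with
\[
\varphi(b_{i,0})=x_i^+-x_i^-,\qquad\varphi(h_{i,1})=2H(\xi_i).
\]
It sends the generators $b_{i,r}$ to the elements $b_{i,r}$ defined above. The coefficients of
$\varphi(h_i(u))$ lie in $\cZ$, and
\begin{equation}\label{pih}
\pi(\varphi(h_i(u)))=\xi_i(u)\xi_i(-u).
\end{equation}
\end{prop}

\begin{proof}
Uniqueness is clear. We first treat one node $i$. Let $\psi_i:\Yi(\ssl_2)\to\Y$ be the map of
Theorem \ref{rankone}, followed by the natural map from the Yangian of the $i$-th copy of $\ssl_2$
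to $\Y$. Then
\[
\psi_i(b_0)=\pi_i(b_{i,0}),\qquad\psi_i(h_1)=\pi_i(2H(\xi_i)).
\]
The elements $b_0$ and $h_1$ generate $\Yi(\ssl_2)$, and $\pi_i$ is injective on $\cZ_i$. So
$\psi_i=\pi_i\varphi_i$ for a homomorphism $\varphi_i:\Yi(\ssl_2)\to\cZ_i\cap\B$ with
$\varphi_i(b_0)=b_{i,0}$ and $\varphi_i(h_1)=2H(\xi_i)$. By \eqref{Hb}, $\varphi_i(b_r)=b_{i,r}$
for all $r$.

Set $h_{i,r}=\varphi_i(h_r)$. This element commutes with $H(\xi_i)$. It also commutes with
$H(\varpi_j)$ for $j\ne i$, because $\varphi_i(b_0)$ and $\varphi_i(h_1)$ do. Since $\xi_i$ and
these $\varpi_j$ span $\h$, we get $h_{i,r}\in\cZ$. Formula \eqref{pih} follows from
Theorem \ref{rankone}, as $\pi\pi_i=\pi$ on $\Yb$.

It remains to check the relations of Definition \ref{defYi} for $i\ne j$. Relation \eqref{i1}
holds because $\cZ$ is commutative. Relation \eqref{i4} holds because each of $x_j^\pm$ generates
an irreducible module of dimension $1-c_{ij}$ for the $i$-th copy of $\ssl_2$. On this module
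$x_i^+-x_i^-$ has the eigenvalues $(c_{ij}+2k)\sqrt{-d_i}$, $0\le k\le-c_{ij}$.

Next, consider \eqref{i2}. By \eqref{pih}, every $f\in\cT_{\rm odd}$ equals $\pi(\hat f)$ for a
unique $\hat f\in\cZ$. In view of \eqref{i2log}, it suffices to prove that
\begin{equation}\label{hatf}
[\hat f,b_j[g]]=b_j[p_j^fg]\quad\text{for }f\in\cT_{\rm odd},\ g\in\C[z].
\end{equation}
This holds for $f=t_{j,r}$ with $r$ odd, because $\varphi_j$ is a homomorphism. The corresponding
polynomials $p_j^f$ span all odd polynomials, so we may assume that $p_j^f=0$. Then $f$ is central
in $\cL_{\{j\}}$ by Lemma \ref{logs}, and $\pi_j(\hat f)=f$ by \eqref{unique}. Hence $\pi_j$ kills
$[\hat f,b_j[g]]$. This commutator lies in $\cZ_j$, so it is zero.

Finally, consider \eqref{i3}. By \eqref{Hb}, the general case follows from the case $r=s=0$ on
applying $(\ad H(\varpi_i))^r(\ad H(\varpi_j))^s$. Set $c=(\al_i,\al_j)$ and
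\[
E=[b_{i,1},b_{j,0}]-[b_{i,0},b_{j,1}]-\tfrac c2\{b_{i,0},b_{j,0}\}.
\]
The first two terms add up to $[H(a),k]$, where $a=\varpi_i-\varpi_j$ and $k=[b_{i,0},b_{j,0}]$.
As $[a,k]=0$, this equals $-[\kappa(a),k]$. Thus $E\in U(\fk)$, and $E$ is fixed by $\theta$.

By Lemma \ref{best}, the weights of $E$ lie in $-\al_i-\al_j+2Q_{\ge0}$. Since $\theta$ negates
weights, only the weights $\pm\al_i\pm\al_j$ can occur, and it is enough to examine
$-\al_i-\al_j$ and $\al_i-\al_j$. By Lemma \ref{best} again, these components are
\begin{gather*}
-[x_{i,1}^-,x_j^-]+[x_i^-,x_{j,1}^-]-\tfrac c2\{x_i^-,x_j^-\},\\
\half[\{x_i^+,\xi_i\},x_j^-]+\tfrac c2\{x_i^+,x_j^-\}.
\end{gather*}
They vanish by \eqref{Y4} and by \eqref{Y1}, \eqref{Y2}, respectively. So $E=0$.
\end{proof}

From now on we write $h_i(u)$ for $\varphi(h_i(u))$.

\subsection{The conjecture of Wang and Zhang}
By Proposition \ref{known}(3), the map $\delta=(\id\ot\pi)\Delta$ is a homomorphism
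$\Yb\to\Yb\ot\Y^0$, and
\[
\delta(\xi_i(u))=\xi_i(u)\ot\xi_i(u),\qquad\delta(x_i^+(u))=x_i^+(u)\ot1.
\]
In particular $(\pi\ot\id)\delta=\delta\pi$, and the $t_{i,r}$ are primitive for $\delta$. By
\eqref{DHs} we have $\delta(H(\rc))=H(\rc)\ot1+1\ot T(\rc)$. As $\Y^0$ is commutative, this gives
\begin{equation}\label{deltaZ}
\delta(\cZ)\subset\cZ\ot\Y^0.
\end{equation}

Lu's estimates \cite[Theorem C]{Lu1} are the four congruences below, taken modulo the larger
spaces $\Y_{Q_+}$, $\Y_{\al_i+Q_+}$, $\B\ot\Y_{Q_+}$ and $\B\ot\Y_{Q_+}$. Our first main result
proves the conjectured form:

\begin{thm}\label{main}
For every simple Lie algebra $\g$ and every $i\in I$,
\begin{align}
h_i(u)&\equiv\xi_i(u)\xi_i(-u)&&\pmod{\Yb_{2Q_+}},\label{m1}\\
b_i(u)&\equiv x_i^-(-u)+\half\{x_i^+(u),\xi_i(-u)\}&&\pmod{\Yb_{\al_i+2Q_+}},\label{m2}\\
\Delta(h_i(u))&\equiv h_i(u)\ot\xi_i(u)\xi_i(-u)&&\pmod{\B\ot\Yb_{Q_+}},\label{m3}\\
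\Delta(b_i(u))&\equiv b_i(u)\ot\xi_i(-u)+1\ot b_i(u)&&\pmod{\B\ot\Yb_{Q_+}}.\label{m4}
\end{align}
\end{thm}

\begin{proof}
Congruence \eqref{m1} follows from Proposition \ref{phi} and \eqref{Zeven}, and \eqref{m2} is
Lemma \ref{best}.

By Corollary \ref{levi}(2), $\Delta(h_i(u))$ has coefficients in $\B\ot\Yb$. The two series
$\delta(h_i(u))$ and $h_i(u)\ot\xi_i(u)\xi_i(-u)$ have coefficients in $\cZ\ot\Y^0$, by
\eqref{deltaZ}. They have the same image under $\pi\ot\id$, by \eqref{pih}. Hence they are equal,
which proves \eqref{m3}.

For \eqref{m4}, set $R_r=\Delta(b_{i,r})-1\ot b_{i,r}$. Then $R_0=b_{i,0}\ot1$, and \eqref{DHs}
and \eqref{Hb} give
\[
R_{r+1}=[\Delta(H(\varpi_i)),R_r]+\sum_\al\al(\varpi_i)\,b_\al\ot[x_\al^+,b_{i,r}].
\]
Here $[x_\al^+,b_{i,r}]\in\Yb$, by \eqref{m2} and \eqref{plusminus}. So $R_r\in\B\ot\Yb$ by
induction. The weight zero component of $[x_\al^+,b_{i,r}]$ is $(-1)^{r+1}\xi_{i,r}$ if
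$\al=\al_i$, and it is zero otherwise. Thus $\bar R_r=(\id\ot\pi)R_r$ satisfies
\[
\bar R_{r+1}=[H(\varpi_i)\ot1,\bar R_r]+(-1)^{r+1}b_{i,0}\ot\xi_{i,r}.
\]
By \eqref{Hb}, the solution is
\[
\bar R_r=b_{i,r}\ot1+\sum_{s=0}^{r-1}(-1)^{s+1}b_{i,r-1-s}\ot\xi_{i,s}.
\]
This is the coefficient of $u^{-r-1}$ in $b_i(u)\ot\xi_i(-u)$.
\end{proof}

\subsection{The Cartan subalgebra}
We have shown that the Cartan currents lie in $\cZ$. Our second main result says that they
generate it:

\begin{thm}\label{maxcomm}
The centralizer $\cZ$ of $H(\rc)$ in $\Y$ is the polynomial algebra on the $h_{i,2r+1}$
$(i\in I,\ r\in\N)$. In particular, these elements generate a maximal commutative subalgebra
of $\Y$.
\end{thm}

\begin{proof}
Let $\mathcal{O}\subset\Y^0$ be the subalgebra generated by $\cT_{\rm odd}$. By \eqref{pih}, the
$\pi(h_{i,2r+1})$ freely generate $\mathcal{O}$. So it suffices to show that
$\pi(\cZ)=\mathcal{O}$. Suppose not.

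By \eqref{deltaZ}, $\delta(\pi(\cZ))\subset\pi(\cZ)\ot\Y^0$. Since the $t_{i,r}$ are primitive,
$\pi(\cZ)$ is stable under all partial derivatives in these variables. Take an element of
$\pi(\cZ)\setminus\mathcal{O}$ of least polynomial degree. All its partial derivatives lie in
$\mathcal{O}$, so it belongs to $\mathcal{O}+\cT_{\rm even}$. Hence there is $y\in\cZ$ such that
$f=\pi(y)$ is a nonzero element of $\cT_{\rm even}$.

By Lemma \ref{logs}, some $p_j^f$ is a nonzero even polynomial. We may assume that it is monic,
of degree $n$. Let $y'$ be the component of $y$ of weight $2\al_j$. The component of that weight
in the equation $[H(\rc),y]=0$ is
\[
[T(\rc),y']=\half[f,(x_j^+)^2]=\half\{x_j^+,x_j^+[p_j^f]\}.
\]
Write $e_r=x_j^+t^r$ and $D=\ad(\rc t)$. The right-hand side has symbol $e_0e_n$. By
Lemma \ref{classical}, $D$ does not kill the symbol of $y'$. Hence $e_0e_n$ lies in the image of
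$D$, and by symmetrization the same holds in the symmetric algebra of $\g[t]$.

Define a linear functional on that algebra by $e_re_s\mapsto(-1)^r$ for $r+s=n$, and by zero on
all other monomials. It is well defined because $n$ is even. It vanishes on the image of $D$,
since $D(e_re_s)=e_{r+1}e_s+e_re_{s+1}$ and no other monomial contributes. But its value on
$e_0e_n$ is $1$, a contradiction.
\end{proof}

\subsection{Twisted principal minors}
Finally, we pass to generators of $\cZ$ whose weights are uniformly bounded. By Lemma \ref{logs},
there is a unique series $F_i(u)\in u^{-1}\cT[[u^{-1}]]$ with
\[
p_j^{F_i(u)}=\delta_{ij}\log\frac{u-z-d_i/2}{u-z+d_i/2}.
\]
Set $A_i(u)=\exp F_i(u)$. Up to a shift of $u$, these are the series of Gerasimov, Kharchev,
Lebedev and Oblezin \cite{GKLO}. The series $p_j^{F_i(u)+F_i(-u)}$ is odd in $z$, so
$F_i(u)+F_i(-u)$ has coefficients in $\cT_{\rm odd}$.

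\begin{de}
The \emph{twisted principal minor} $s_i(u)$ is the unique series with coefficients in $\cZ$ such
that $\pi(s_i(u))=A_i(u)A_i(-u)$.
\end{de}

By Lemma \ref{logs} and \eqref{pdef}, the following identity holds with $\xi$ and $A$ in place of
$h$ and $s$:
\begin{equation}\label{hs}
h_i(u)=\frac{\prod_{j\ne i}\prod_{k=1}^{-c_{ji}}s_j\big(u+\half d_j(1-c_{ji}-2k)\big)}
{s_i(u+\half d_i)\,s_i(u-\half d_i)}.
\end{equation}
For each $j$ the shifts are symmetric about $0$. So \eqref{hs} itself follows from \eqref{pih} and
the injectivity of $\pi$.

Formula \eqref{s11} in the next proof is the familiar expression for a diagonal entry of
Olshanski's matrix \cite{O}.

\begin{lem}\label{cubic}
We have $[b_{j,0},s_i(u)]=0$ for $j\ne i$, and
\[
\big((\ad b_{i,0})^3+4d_i\ad b_{i,0}\big)s_i(u)=0.
\]
\end{lem}

\begin{proof}
The first assertion follows from \eqref{hatf}. For the second, write $d=d_i$, $x=x_i^+$,
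$w=u+d/2$, $A=A_i(u)$ and $C=[x,A]$. A prime denotes the substitution $u\mapsto-u$.

Lemma \ref{logs} gives $C=d\,x_i^+(w)A$, and \eqref{Y4} gives $[x,x_i^+(w)]=-d\,x_i^+(w)^2$. Hence
$[x,C]=0$. Using also \eqref{Tshift}, we find
\[
[H_i,A]=xC,\qquad[H_i,C]=wC-d\,xA.
\]
Since $w+w'=d$, it follows that
\[
[H_i,AA']=x(CA'+AC')-CC'=-d^{-1}[H_i,CC'].
\]
By \eqref{unique} we conclude that
\begin{equation}\label{s11}
\pi_i(s_i(u))=AA'+d^{-1}CC'.
\end{equation}

Set $e=x_i^+/\sqrt d$ and $f=x_i^-/\sqrt d$. Let $V$ be the two-dimensional $\ssl_2$-module, with
basis $v_\pm$ such that $ev_-=v_+$ and $fv_+=v_-$. The series $A$ has weight zero and is killed by
$(\ad e)^2$. It is killed by $(\ad f)^2$ as well, as we see from the anti-automorphism of $\Y$ that
fixes $\Y^0$ and exchanges $x_{j,r}^+$ with $x_{j,r}^-$. So there is an $\ssl_2$-module map
$M:V\ot V\to\Y[[u^{-1}]]$ with $M(v_+\ot v_-)=A$. It satisfies $M(v_+\ot v_+)=C/\sqrt d$, and
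\eqref{s11} becomes
\[
\pi_i(s_i(u))=\sum_{\epsilon=\pm}M(v_+\ot v_\epsilon)\,M'(v_+\ot v_\epsilon).
\]
The element $b_{i,0}=\sqrt d\,(e-f)$ kills $\sum_\epsilon v_\epsilon\ot v_\epsilon$. On the
remaining two factors $V\ot V$ it is diagonalizable with eigenvalues $0$ and $\pm2\sqrt{-d}$. This
proves the cubic relation for $\pi_i(s_i(u))$. It holds for $s_i(u)$ because $\pi_i$ is injective
on $\cZ_i$.
\end{proof}

Let $w_0$ be the longest element of the Weyl group. Our third main result is:

\begin{thm}\label{minors}
The coefficients of the $s_i(u)$ for $i\in I$ generate $\cZ$. Every coefficient of $s_i(u)$ lies
in the finite sum of weight spaces
\[
\bigoplus_{0\le\beta\le\omega_i-w_0\omega_i}\Yb_{\{2\beta\}}.
\]
\end{thm}

\begin{proof}
The first assertion follows from \eqref{hs} and Theorem \ref{maxcomm}. For the second, set
$\lambda=2\omega_i$ and $\lambda_j=2\delta_{ij}$. By \eqref{Zeven}, it suffices to show that all
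weights of $s_i(u)$ are at most $\lambda-w_0\lambda$.

The adjoint action of $\g$ on $\Y$ is locally finite, by Proposition \ref{known}(2). Decompose $\Y$
into irreducible $\g$-modules. Let $y\ne0$ be the projection of a coefficient of $s_i(u)$ to a
summand $V(\nu)$ of highest weight $\nu$. We show that $\nu\le\lambda-w_0\lambda$.

Let $\mu$ be minimal among the weights of $y$, so that $\mu\in Q_{\ge0}$, and let $y_\mu$ be the
corresponding component. By Lemma \ref{cubic}, $y$ is killed by a monic polynomial in $b_{j,0}$ of
degree $\lambda_j+1$. Taking the component of weight $\mu-(\lambda_j+1)\al_j$, we get
\[
(x_j^-)^{\lambda_j+1}y_\mu=0\quad\text{for all }j\in I.
\]
By $\ssl_2$-theory, $\lambda-\mu$ is then a dominant weight.

We now use a theorem of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}. For a
finite-dimensional module $N$, the multiplicity of $V(\lambda-\mu)$ in $V(\lambda)\ot N$ is the
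dimension of the space of vectors in $N$ of weight $-\mu$ killed by all $(x_j^+)^{\lambda_j+1}$.
Take for $N$ the twist of $V(\nu)$ by $\theta$, which is isomorphic to $V(\nu)^*$. Then $y_\mu$ is
such a vector. Hence $V(\nu)$ occurs in $V(\lambda)\ot V(\lambda-\mu)^*$, and
\[
\nu\le\lambda-w_0(\lambda-\mu)\le\lambda-w_0\lambda.\qedhere
\]
\end{proof}

\begin{rem}
For $\g=\ssl_2$, formula \eqref{s11} shows that the bound in Theorem \ref{minors} is attained.
\end{rem}

\end{document}
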